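\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\HH}{{\bf H}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf HIGHER GLOBAL ANOMALIES ON HILBERT MODULAR VARIETIES AND
COMPACT QUOTIENTS OF THE POLYDISC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.1in}
\begin{center}
{\bf Abstract}
\end{center}

We study the anomalies of D-branes on quotients $\HH^n/\Gamma$ of a product of
upper half-planes beyond the first differential of the Atiyah--Hirzebruch
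spectral sequence. For every totally real field of degree $n\ge3$ and every
$m\ge2$ we construct a Hilbert modular variety with a flux of order $m$ for
which $d_3,d_5,\dots,d_{2n-3}$ are all non-zero. The least number of branes
that can wrap this variety is $m^{n-2}$, whereas $d_3$ alone predicts $m$. On
these varieties, and on all those of principal level, $d_{2n-1}$ vanishes for
every torsion flux. Every irreducible compact quotient with $n\ge3$ has a finite
cover with a flux of order $m$ that requires exactly $m^{\lfloor(n-1)/2\rfloor}$
branes. Finally, the cohomology of any finite abelian group embeds, up to any
given degree, in that of a Hilbert modular variety, and the cohomology of any
finite group embeds likewise in that of a compact quotient of a polydisc. These
spaces therefore have anomalous and non-representable cycles even without flux.

\section{Introduction}

Products of K\"ahler--Einstein surfaces, some of negative curvature, occur as
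base spaces of supersymmetric AdS$_3$ solutions of supergravity \cite{GMMW}.
Bytsenko \cite{By} proposed to consider the quotients $\HH^n/\Gamma$, where
$\HH^n$ is the product of $n$ upper half-planes and $\Gamma$ is a cocompact
lattice or a Hilbert modular group. He examined the Freed--Witten anomaly on
these spaces. From the vanishing of complex cohomology in degree three he
concluded that the flux is trivial in the cocompact case, and he suggested that
torsion enters the anomaly when there are cusps. He noted that a full analysis
needs the differentials $d_3,\dots,d_{2n-1}$ of twisted K-theory, and treated
only $d_3$.

This paper deals with the higher differentials. Write $\ind(h)$ for the
greatest common divisor of the ranks of bundles twisted by a torsion flux $h$.
Our results are as follows.
\begin{itemize}
\item {\it Hilbert modular varieties} (Theorem 1). For every totally real field
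of degree $n\ge3$ and every $m\ge2$, there are arbitrarily deep levels with a
flux of order $m$ and index $m^{n-2}$, for which $d_3,\dots,d_{2n-3}$ are all
non-zero. Among groups generated by their cusp stabilizers this range of
differentials is optimal. So is the index, when $m$ is prime to $(n-2)!$.
\item {\it Irreducible compact quotients} (Theorem 2). For $n\ge3$, each one has
a finite cover with a flux of order $m$ and index $m^{\lfloor(n-1)/2\rfloor}$.
Thus the conclusion of \cite{By} that the flux is trivial fails for integral
cohomology.
\item {\it Zero flux} (Theorem 3 and its Corollary). For every prime $p$, the
untwisted differential $d_{2p-1}$ is non-zero on some Hilbert modular variety and
on some compact quotient. These spaces have homology classes that no
anomaly-free smooth brane represents.
\end{itemize}
A torsion flux has zero field strength, so it changes neither the local field
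equations nor the generalized K\"ahler structures considered in \cite{By}. We do
not discuss the deformations of those structures.

The relation between anomalies and the spectral sequence is explained in
\cite{FW,Ka,MMS,ES}. For arbitrary finite complexes the index was studied by
Antieau and Williams \cite{AW1,AW2}; see \cite{CG} for recent work. Theorem 1
attains their general upper bound on an arithmetic variety. Torsion in the
cohomology of Hilbert modular varieties, and their completed cohomology, are
studied in \cite{CT,Pan}. We know of no earlier proof that a higher differential
is non-zero on a Hilbert modular variety or an irreducible compact quotient
of $\HH^n$.

Several ingredients are borrowed. Sums of symbols of large index appear in
Gabber's appendix to \cite{CTG}. Bounding the index by integrality of a twisted
Chern character follows Hotchkiss \cite{Ho} and de Jong--Perry \cite{dJP}.
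Lemma 1 is Serre's goodness \cite{Se2} for free abelian groups. Chevalley's
theorem is a known tool for separating cusp subgroups \cite{Mc}. Theorem 3 is an
aspherical analogue of the Godeaux--Serre varieties used in \cite{AH}, in the
spirit of \cite{KT}. The main new steps are a comparison of torus bundles with
congruent monodromy (Lemma 4) and the construction in Lemma 5.

\section{Hilbert modular groups and the anomaly condition}

Let $F$ be a totally real field of degree $n\ge2$ with ring of integers $\cO$.
Let $\Gamma(\fn)\subset SL(2,\cO)$ be the principal congruence subgroup of level
$\fn$. By a Hilbert modular variety we mean the manifold $\HH^n/\Gamma$ for a
torsion-free congruence subgroup $\Gamma$. It is a classifying space $B\Gamma$.
For $a\in\cO$ and $\epsilon\in\cO^*$ put
\begin{equation}
[a,\epsilon]=\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}\epsilon&0\\0&\epsilon^{-1}\end{pmatrix},\qquad
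[a,\epsilon][a',\epsilon']=[a+\epsilon^2a',\epsilon\epsilon'].
\end{equation}
This matrix lies in $\Gamma(\fn)$ exactly when $a\in\fn$ and
$\epsilon\equiv1 \bmod \fn$. We use three classical theorems.
\begin{itemize}
\item {\it Chevalley} \cite{Ch}. Let $U$ be a group of units in a number field
and let $N\ge1$. There is an integer $q\ge1$ such that every $\epsilon\in U$ with
$\epsilon\equiv1\bmod q$ lies in $U^N$.
\item {\it Serre} \cite{Se}. The group $\Gamma(\fn)$ is the normal closure in
$SL(2,\cO)$ of its elementary matrices. In particular it is generated by elements
that fix a cusp.
\item {\it Matsushima--Shimura} \cite{MS,Fr}. For an irreducible torsion-free
cocompact lattice $\Gamma\subset PSL(2,\R)^n$ and $j\ne n$, the space
$H^j(\HH^n/\Gamma;\R)$ is spanned by products of the area forms
$\omega_1,\dots,\omega_n$ of the factors.
\end{itemize}
We also use an elementary remark. Let $\pi$ and $\Delta$ be subgroups of a group,
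with $\Delta$ normal, and let $\phi$ be a homomorphism defined on $\pi$. Then
\begin{equation}\label{ext}
\pi\cap\Delta\subset\ker\phi\quad\Longrightarrow\quad
\phi\ \hbox{extends to}\ \pi\Delta,\ \hbox{trivially on}\ \Delta .
\end{equation}

\subsection{The global anomaly condition}

A complex manifold has $W_3=0$. A single brane wrapping it is therefore free of
the Freed--Witten anomaly only if the flux $h=[H]\in H^3(\,\cdot\,;\Z)$ vanishes
\cite{FW}. If $h$ is torsion, a stack of $r$ branes cancels the anomaly when it
carries an $h$-twisted vector bundle of rank $r$ \cite{Ka}.

Let $Z$ be a connected CW complex with skeleta $Z^{(j)}$, and let $h$ be a torsion
class in $H^3(Z;\Z)$. Define $\ind_k(h)$ to be the positive generator of the
image of
$$
{\rm rank}:K^0_h(Z^{(2k+1)})\longrightarrow\Z .
$$
This integer generates the term $E^{0,0}_{2k+2}$ of the twisted
Atiyah--Hirzebruch spectral sequence \cite{AS,AW1}, so it does not depend on the
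cell structure. We have $\ind_0(h)=1$, and $\ind_1(h)$ is the order of $h$. Moreover
\begin{equation}\label{order}
\big|\,d_{2k+1}(E^{0,0}_{2k+1})\,\big|=\ind_k(h)/\ind_{k-1}(h).
\end{equation}
For a finite complex, $\ind_k(h)=\ind(h)$ when $k$ is large \cite{AW1}. For any
map $f$, the integer $\ind_k(f^*h)$ divides $\ind_k(h)$.

\head{The twisted Chern character.} Write $h=\beta\xi$, where
$\xi\in H^2(Z;\Z/m)$ and $\beta$ is the integral Bockstein. Since $K(\Z/m,2)$ is
simply connected and rationally acyclic, the twist is rationally trivial. So
there is a Chern character $\ch:K^*_h\to H^*(\,\cdot\,;\Q)$. It is natural for maps
preserving $\xi$, commutes with coboundaries, is linear over ordinary K-theory,
and is a rational isomorphism on finite complexes. In particular all
differentials have torsion image.

If $\xi$ is the reduction of an integral class $\theta$, there is a twisted line
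bundle with Chern character $e^{\theta/m}$, for a suitable sign convention.
Multiplication by it identifies ordinary with twisted K-theory. On a torus, and
on each skeleton of its standard cell structure, the ordinary Chern character is
integral. On these spaces we therefore have
\begin{equation}\label{int}
\ch(\kappa)\,e^{-\theta/m}\in H^*(\,\cdot\,;\Z)
\qquad\hbox{for all }\kappa\in K^0_h .
\end{equation}

\head{Lemma 1.} {\it Let $M$ divide $N$. The restriction
$H^*((\Z/N)^s;\Z/M)\to H^*(\Z^s;\Z/M)$ is surjective, and its kernel is killed by
pull-back to $(\Z/NM)^s$.}

\pf For $s=1$ each cohomology group of $\Z/N$ is $\Z/M$, and restriction to $\Z$
is bijective in degrees $0$ and $1$. Pull-back to $\Z/NM$ multiplies the standard
generators in degrees $2i$ and $2i+1$ by $M^i$, so it is zero in degrees at
least $2$. The K\"unneth formula gives the general case. \epf

\head{Lemma 2} (lower bound). {\it Let $u_1,x_1,\dots,u_k,x_k$ be a basis of
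$H^1(T^{2k};\Z)$, and let $f:T^{2k}\to Z$ satisfy
$f^*\xi=\sum u_ix_i \bmod m$. Suppose that $f^*H^*(Z;\Q)$ lies in the subalgebra
generated by $u_1,\dots,u_k$. Then $m^k$ divides $\ind_k(\beta\xi)$.}

\pf Take $f$ cellular, and let $\kappa\in K^0_h(Z^{(2k+1)})$ have rank $r$. The
skeleton has the same cohomology as $Z$ in degrees at most $2k$, so
$\ch(f^*\kappa)$ is a polynomial in the $u_i$. Put $\theta=\sum u_ix_i$. The top
class of the torus involves all $k$ of the $x_i$. Hence the top component of
$\ch(f^*\kappa)e^{-\theta/m}$ is
$$
r\,\frac{(-\theta)^k}{k!\,m^k}=\pm\frac r{m^k}\,u_1x_1\cdots u_kx_k .
$$
It is integral by (\ref{int}). \epf

For a multiple $N$ of $m$, put $G_N=(\Z/N)^{2g}$. Let
$u_1,x_1,\dots,u_g,x_g\in H^1(G_N;\Z/m)$ be its coordinates, and put
\begin{equation}\label{flux}
\xi_N=\sum_{i=1}^g u_ix_i,\qquad h_N=\beta\xi_N\in H^3(BG_N;\Z).
\end{equation}

\head{Lemma 3} (upper bound). {\it There is a flat $h_N$-twisted bundle of rank
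$m^g$ on $BG_N$. Moreover, there is an $N=N(m,g)$ such that $\ind_k(h_N)$ divides
$m^k$ for all $k\le g$.}

\pf The clock and shift matrices give a projective representation of $(\Z/m)^2$
of dimension $m$ with cocycle $ux$. The tensor product of $g$ copies gives the
flat bundle.

Fix $k\le g$ and $r=m^k$. We show by induction on $j\le k$ that, for some $N$,
there is a class of rank $r$ on the $(2j+1)$-skeleton of $Z=BG_N$. This property
passes from $N$ to its multiples, so the lemma will follow. The case $j=0$ is
clear.

A class of rank $r$ on $Z^{(2j-1)}$ extends to a class $\kappa$ on $Z^{(2j)}$,
because the odd K-groups of a point vanish. Since $Z$ is rationally acyclic,
$\ch(\kappa)=r+[a]$ for a cellular cochain $a\in C^{2j}(Z;\Q)$. The obstruction to
extending $\kappa$ is its coboundary in
$$
K^1_h(Z^{(2j+1)},Z^{(2j)})=C^{2j+1}(Z;\Z).
$$
This equals $\delta a$, because $\ch$ commutes with coboundaries. So $a$ defines a
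class $\bar a\in H^{2j}(G_N;\Q/\Z)$, natural under pull-back. If $\bar a=0$, then
$\delta a=\delta b$ for an integral cochain $b$. Subtracting from $\kappa$ the
image of $b\in K^0_h(Z^{(2j)},Z^{(2j-1)})$ then removes the obstruction and keeps
the rank.

Pull $\kappa$ back to the $2j$-skeleton of $T^{2g}=B\Z^{2g}$, and put
$\theta=\sum u_ix_i$. By (\ref{int}), the class
$[a]+r(-\theta)^j/(j!\,m^j)$ is integral. The second term is integral, since
$\theta^j/j!$ is integral and $j\le k$. Hence $\bar a$ vanishes on $T^{2g}$.

Lift $\bar a$ to a class with coefficients in some $\Z/M\subset\Q/\Z$. The lift
also vanishes on $T^{2g}$, as the torus has free homology. By Lemma 1 it vanishes
on $G_{NM^2}$. Replacing $N$ by $NM^2$ completes the induction. \epf

\subsection{Torus bundles with congruent monodromy}

Let $L=\Z^s$ and $V=\Z^t$. An action $\rho$ of $V$ on $L$ defines a torus bundle
$S_\rho=B(L\rtimes_\rho V)$ over $T^t$. Fix $M\ge2$ and put
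$Z_j=B\big((L/M^jL)\rtimes_\rho V\big)$. If $\rho'\equiv\rho\bmod M^c$, then both
$S_\rho$ and $S_{\rho'}$ map to $Z_j$ for all $j\le c$.

\head{Lemma 4.} {\it Let $\rho'\equiv\rho\bmod M^c$.

{\rm(a)} If $c\ge t+2$, a class in $H^*(Z_1;\Z/M)$ vanishes on $S_\rho$ if and
only if it vanishes on $S_{\rho'}$.

{\rm(b)} Let $h$ be a twist on $Z_1$, let $D\ge1$, and let $c\ge1+D(t+1)$. If
$K^0_h(S_\rho^{(D)})$ has a class of rank $r$, then
$K^0_h(S_{\rho'}^{(D)};\Z/M)$ has a class of rank $r\bmod M$.}

\pf Using bar constructions and mapping cylinders, regard $S_\rho$ as a subcomplex
of each $Z_j$, with cellular maps of pairs
$(Z_{j+1},S_\rho)\to(Z_j,S_\rho)$. These pairs fibre over $T^t$, with fibre pair
$(B(L/M^jL),BL)$. By Lemma 1, the $\Z/M$-cohomology of the fibre pair is the kernel
of restriction to $BL$, and the transition map is zero on it. So each transition
map raises the filtration of the Serre spectral sequence by at least one. Since
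the base has dimension $t$, the map
\begin{equation}\label{zero}
H^*(Z_j,S_\rho;\Z/M)\longrightarrow H^*(Z_{j+t+1},S_\rho;\Z/M)
\quad\hbox{is zero.}
\end{equation}

(a) A class vanishing on $S_\rho$ comes from $H^*(Z_1,S_\rho;\Z/M)$. By
(\ref{zero}) it vanishes on $Z_{t+2}$, and hence on $S_{\rho'}$. The converse
follows by symmetry.

(b) Let $\kappa$ be the reduction modulo $M$ of the given class, and put
$W_q=Z_{1+q(t+1)}$. For $q\le D$ we construct a class
$\kappa_q\in K^0_h(W_q^{(q)};\Z/M)$ of rank $r$ that agrees with $\kappa$ on
$S_\rho^{(q)}$. Let $\kappa_0$ be the constant $r$.

Suppose that $\kappa_q$ is given and $q<D$. The obstruction to extending it is a
cellular $(q+1)$-cocycle on $W_q$ with values in $\Z/M$ or $0$; for $q=0$ it is
zero. It vanishes on the cells of $S_\rho$, because $\kappa$ is defined there. By
(\ref{zero}), its pull-back to $W_{q+1}$ is the coboundary of a $q$-cochain
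vanishing on $S_\rho$. We correct the pull-back of $\kappa_q$ by this cochain,
which changes neither its rank nor its restriction to $S_\rho^{(q)}$. It then
extends over $W_{q+1}^{(q+1)}$.

On $S_\rho^{(q+1)}$ the extension differs from $\kappa$ by the image of a
$(q+1)$-cochain. Extending that cochain by zero and subtracting it gives
$\kappa_{q+1}$. Finally, pull $\kappa_D$ back by a cellular map
$S_{\rho'}\to W_D$. \epf

\section{Higher anomalies of a torsion flux}

\subsection{The Hilbert modular varieties}

\head{Theorem 1.} {\it Let $F$ be totally real of degree $n\ge3$, and let $m\ge2$.

{\rm(a)} Every principal congruence subgroup contains a torsion-free congruence
subgroup $\Gamma$, generated by elements fixing a cusp, such that $\HH^n/\Gamma$
has a flux $h$ of order $m$ with
\begin{equation}\label{main}
\ind_k(h)=m^k\quad(0\le k\le n-2),\qquad \ind(h)=m^{n-2}.
\end{equation}
Thus $d_{2k+1}(m^{k-1})$ has order exactly $m$ for $1\le k\le n-2$. The rank
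$m^{n-2}$ is attained by a flat twisted bundle.

{\rm(b)} Let $\Gamma$ be any torsion-free congruence subgroup generated by
elements fixing a cusp, for example a torsion-free $\Gamma(\fn)$. For every flux
$h$ of order $m$ on $\HH^n/\Gamma$ we have $d_r=0$ for $r\ge2n-1$. If $m$ is prime
to $(n-2)!$, then $\ind(h)$ divides $m^{n-2}$.}

\pf The cusp groups contain no tori on which Lemma 2 gives the required bound.
We apply it instead to an auxiliary torus bundle, and then approximate that
bundle by a subgroup of a cusp group.

\smallskip\noindent{\it Step 1: the auxiliary bundle.}
Put $g=n-2$, and take $N=N(m,g)$ from Lemma 3. We may assume that the given level
$\fa$ lies in $3\cO$, so that $\Gamma(\fa)$ is torsion-free. The units congruent to
$1$ modulo $N\fa$ have rank $n-1$. Their logarithms form a lattice, which is not
covered by finitely many proper subspaces. So we can choose such a unit
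$\epsilon_0$ with
\begin{equation}\label{generic}
\prod_{i\in I}\sigma_i(\epsilon_0)^2\ne1
\qquad\hbox{for all }\ \emptyset\ne I\subsetneq\{1,\dots,n\},
\end{equation}
where the $\sigma_i$ are the real embeddings. Choose further units
$\eta_1,\dots,\eta_g\equiv1\bmod N\fa$ such that $\epsilon_0,\eta_1,\dots,\eta_g$
are multiplicatively independent.

Let $L=\fa$, and let $V=\Z^{g+1}$ have basis $v_0,\dots,v_g$. For $b\ge0$, let
$\rho_b$ be the action in which $v_0$ acts by $\epsilon_0^2$ and $v_i$ acts by
$\eta_i^{2b}$ for $i\ge1$. Write $S_b=S_{\rho_b}$. Let $u_1,\dots,u_g$ be the
coordinates on $V$ dual to $v_1,\dots,v_g$. Let $x_1,\dots,x_g$ be the first $g$
coordinates in a $\Z$-basis of $L$. Since $V$ acts trivially on $L/NL$, these
coordinates define a homomorphism
$$
\phi:L\rtimes_{\rho_b}V\longrightarrow G_N .
$$
We write $h$ for the pull-back of $h_N$ to any $S_b$.

For $b=0$ we have $S_0={\mathcal M}\times T^g$, where ${\mathcal M}$ is the mapping
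torus of $\epsilon_0^2$ on $T^n=BL$. By (\ref{generic}), the monodromy has no
invariants in $H^j(T^n;\Q)$ for $0<j<n$. So in these degrees the restriction
$H^j({\mathcal M};\Q)\to H^j(T^n;\Q)$ is zero. For $k\le g$, consider the torus
$T^k\times T^k\subset T^n\times T^g$ with coordinates
$x_1,\dots,x_k,u_1,\dots,u_k$. It satisfies the hypotheses of Lemma 2. Hence every
class in $K^0_h(S_0^{(2k+1)})$ has rank divisible by $m^k$.

\smallskip\noindent{\it Step 2: approximation.}
Give $S_0$ a finite cell structure. Let $\tau\ge1$ annihilate the torsion in
$K^1_h(S_0^{(2k+1)})$ for all $k\le g$, and put $M=m^g\tau$. Let
$c=1+(2g+1)(g+2)$, and choose $b\ge1$ with $\eta_i^b\equiv1\bmod M^c$ for all $i$.
Then $\rho_b\equiv\rho_0\bmod M^c$. On both bundles the twist comes from the space
$Z_1$ of Lemma 4, because $m$ divides $M$.

Suppose that $r$ is the rank of a class in $K^0_h(S_b^{(2k+1)})$, with $k\le g$. By
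Lemma 4(b) there is a class in $K^0_h(S_0^{(2k+1)};\Z/M)$ of rank $r\bmod M$. Its
Bockstein is a torsion element of $K^1_h(S_0^{(2k+1)})$. Reducing the coefficients
from $\Z/M$ to $\Z/m^g$ multiplies the Bockstein by $\tau$, which kills it. The
reduced class therefore lifts to an integral class, whose rank is congruent to $r$
modulo $m^g$. By Step 1, $m^k$ divides $r$. Thus $m^k$ divides $\ind_k(h)$ on $S_b$.

\smallskip\noindent{\it Step 3: extension to a congruence subgroup.}
Define an injection $\epsilon:V\to\cO^*$ by $v_0\mapsto\epsilon_0$ and
$v_i\mapsto\eta_i^b$. Then $(a,v)\mapsto[a,\epsilon(v)]$ identifies
$L\rtimes_{\rho_b}V$ with a subgroup $\pi\subset\Gamma(\fa)$. Take $q$ from
Chevalley's theorem for $\epsilon(V)$ and $N$, and put $\fn=qN\fa$. If
$[a,\epsilon(v)]\in\Gamma(\fn)$, then $a\in NL$ and $v\in NV$. By (\ref{ext}),
$\phi$ extends to $\Gamma=\pi\Gamma(\fn)$. This group is generated by elements
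fixing a cusp, by Serre's theorem.

Let $h$ be the pull-back of $h_N$ under the second of the maps
$$
S_b\longrightarrow\HH^n/\Gamma\longrightarrow BG_N .
$$
By Step 2 and Lemma 3, $\ind_k(h)$ is both a multiple and a divisor of $m^k$ for
$k\le g$. The case $k=1$ shows that $h$ has order $m$. The flat bundle of Lemma 3
gives $\ind(h)=m^g$. Together with (\ref{order}), this proves (a).

\smallskip\noindent{\it Step 4: sharpness.}
The variety $Y=\HH^n/\Gamma$ is the interior of a compact oriented $2n$-manifold
$\overline Y$. The fundamental groups of its boundary components are the cusp
stabilizers \cite{Fr}. In particular $H^j(Y;\Z)=0$ for $j\ge2n$. The hypothesis
of (b) makes $H_1(\partial\overline Y;\Z)\to H_1(\overline Y;\Z)$ surjective. Hence
$$
H^{2n-1}(Y;\Z)\cong H_1(\overline Y,\partial\overline Y;\Z)
\hookrightarrow H_0(\partial\overline Y;\Z)
$$
is torsion-free. All differentials have torsion image, so every differential
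ending in degree $2n-1$ vanishes. This gives $d_r=0$ for $r\ge2n-1$, and shows that
$\ind(h)$ equals the index on the $(2n-2)$-skeleton.

By \cite[Corollary B]{AW2}, a class of order $m$ on a finite complex of dimension
$2d$ has index dividing $m^{d-1}$ if $m$ is prime to $(d-1)!$. Taking $d=n-1$
proves (b). \epf

For example, every totally real quartic field gives a manifold of real dimension
eight with a flux of order two and index four. Two coincident branes satisfy the
condition imposed by $d_3$, but cannot wrap this manifold.

\subsection{The compact quotient $\HH^n/\Gamma$}

\head{Theorem 2.} {\it Let $\Gamma_0\subset PSL(2,\R)^n$ be an irreducible
cocompact lattice, with $n\ge3$. Let $m\ge2$ and $g=\lfloor(n-1)/2\rfloor$. There
are a torsion-free subgroup $\Gamma\subset\Gamma_0$ of finite index and a flux $h$
of order $m$ on $\HH^n/\Gamma$ with
$$
\ind_k(h)=m^k\quad(0\le k\le g),\qquad\ind(h)=m^g .
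$$
In particular $d_3,\dots,d_{2g+1}$ are all non-zero. The rank $m^g$ is attained
by a flat twisted bundle.}

\pf By Margulis's arithmeticity theorem \cite{Ma}, we may pass to finite index and
assume that $\Gamma_0$ is a torsion-free subgroup of finite index in the norm-one
group of an order ${\mathcal R}$. Here ${\mathcal R}$ lies in a quaternion division
algebra over a totally real field $F_0$, split at exactly $n$ real places.

By weak approximation the algebra contains a quadratic extension $F_1/F_0$ in which
these $n$ places split. The other real places become complex in $F_1$. By
Dirichlet's theorem the units of $F_1$ of relative norm one have rank $n$, and a
subgroup of finite index of them lies in $\Gamma_0$. Choose in it a subgroup
$\Lambda\cong\Z^{2g}$.

Take $N=N(m,g)$, and let $\phi:\Lambda\to G_N$ be reduction modulo $N$. Take $q$
from Chevalley's theorem for $\Lambda$ and $N$, and put
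$\Delta=\Gamma_0\cap(1+q{\mathcal R})$. Then $\Lambda\cap\Delta\subset\ker\phi$, so
$\phi$ extends to $\Gamma=\Lambda\Delta$. Let $h=\phi^*h_N$ on $X=\HH^n/\Gamma$.

The group $\Lambda$ preserves a product of $n$ geodesics, on which each $\omega_i$
vanishes. Since $2g<n$, the Matsushima--Shimura theorem shows that every rational
class of positive degree on $X$ vanishes on $T^{2g}=B\Lambda$. For $k\le g$,
Lemma 2 applies to the subtorus with coordinates $u_1,x_1,\dots,u_k,x_k$. It gives
$m^k\mid\ind_k(h)$. Lemma 3 gives the reverse divisibility and the flat
bundle. \epf

For $n\ge4$ the group $H^3(X;\Z)$ is finite, so these fluxes are invisible in the
complex cohomology used in \cite{By}. We do not know whether the exponent $g$ is
optimal.

\section{Anomalous cycles without flux}

\head{Theorem 3.} {\it Let $G$ be a finite group and let $D\ge1$. In each of the
following cases there are an integer $n$, a group $\Gamma$ and a homomorphism
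$\Gamma\to G$ such that
$$
H^j(G;\Z)\longrightarrow H^j(\HH^n/\Gamma;\Z)
$$
is injective for all $j\le D$.

{\rm(a)} $G$ is arbitrary, and $\Gamma$ is a torsion-free cocompact group of
biholomorphisms of $\HH^n$. It is reducible and may permute the factors.

{\rm(b)} $G$ is abelian, and $\HH^n/\Gamma$ is a Hilbert modular variety.}

\medskip
We may assume that $M=|G|\ge2$. For $j>0$ the group $H^j(G;\Z)$ is killed by $M$, so
it injects into $H^j(G;\Z/M)$. It therefore suffices to prove injectivity with
coefficients $\Z/M$.

\head{A bundle over a torus.} Let $G$ act freely on a closed connected manifold $C$
with torsion-free integral homology. Put $V=\Z^t$ and $V_e=V/eV$. Let
$P_e=C^{V_e}$ be the product of copies of $C$ indexed by $V_e$. The group $G$ acts
on it diagonally, and $V$ acts by permuting the factors. Define
$$
S(e)=(P_e\times\R^t)/(G\times V).
$$
The action is free, so there is a classifying map $S(e)\to BG\times BV$, with
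homotopy fibre $P_e$.

\head{Lemma 5.} {\it For some $e$, the map $H^j(G;\Z/M)\to H^j(S(e);\Z/M)$ is
injective for all $j\le t$.}

\pf Homology is taken with coefficients $\Z/M$ unless others are shown. When $e$
divides $e'$, the projection $V_{e'}\to V_e$ gives an equivariant map
$P_e\to P_{e'}$. It is a product of diagonal maps. Fix $b\ge1$ and put
$W_b=\varinjlim_e H_b(P_e)$. We claim that
\begin{equation}\label{van}
H_a(V;W_b)=0\qquad\hbox{for }a<t .
\end{equation}

The K\"unneth formula gives
$$
H_b(P_e)=\bigoplus_\nu\ \bigotimes_{y\in V_e}H_{\nu(y)}(C),
$$
where $\nu:V_e\to\Z_{\ge0}$ runs over the functions with $\sum\nu(y)=b$. If $q$
divides $e$, give the summand $\nu$ the weight $\sum_y\nu(y)\,y\in V_q$. A diagonal
map preserves total degree. So the transition map sends the summand $\nu$ into
summands $\nu'$ whose sums over the fibres of $V_{e'}\to V_e$ equal $\nu$. These have
the same weight. Thus $W_b$ is graded by $V_q$ for every $q$, and $v\in V$ shifts the
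weight by $bv$.

Take $q=bq'$. Every weight then has stabilizer $q'V$. Hence $W_b$ is induced, or
equivalently coinduced, from $q'V$. By Shapiro's lemma the restriction
$$
H^i(V;W_b)\longrightarrow H^i(q'V;W_b)
$$
is injective for every $q'$.

On the other hand, every class in $H^i(V;W_b)$ comes from $H^i(V;H_b(P_e))$ for some
$e$. The group $eV$ acts trivially on $H_b(P_e)$, so restriction from $eV$ to $MeV$
is multiplication by $M^i$ in the standard coordinates. It is zero for $i>0$.
Therefore $H^i(V;W_b)=0$ for $i>0$. Poincar\'e duality for $T^t$ gives (\ref{van}).

It follows that $H_a(G\times V;W_b)=0$ for $a<t$ and $b\ge1$. Consider the direct
limit of the homology Serre spectral sequences of $S(e)\to BG\times BV$. For
$j\le t$, every differential leaving $E_{j,0}$ has zero target. So
$$
\varinjlim_e H_j(S(e))\longrightarrow H_j(G\times V)\longrightarrow H_j(G)
$$
is surjective. The groups $H_j(G)$ are finite, so a single $e$ gives surjectivity for
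all $j\le t$. Applying the exact functor ${\rm Hom}_{\Z/M}(\,\cdot\,,\Z/M)$ proves the
lemma. \epf

\noindent{\it Proof of Theorem 3(a).} The group $G$ is a quotient of a surface
group. So it acts freely and holomorphically on a compact curve $C$ of genus at
least two. Take $t=D$, and take $e$ from Lemma 5.

Let $\Sigma$ be a curve of genus two with a surjection $\pi_1\Sigma\to\Z$. Let
$\Sigma_e$ be the corresponding cyclic cover of degree $e$. The group $G\times V_e$
acts freely and holomorphically on the product of curves $P_e\times\Sigma_e^t$. The
quotient $X$ is therefore a compact quotient of $\HH^n$, with $n=e^t+t$, and it has
a classifying map to $BG$.

A loop in $\Sigma$ mapping to $1\in\Z$ gives a map $T^t\to\Sigma^t$. The pull-back of
the bundle $X\to\Sigma^t$ under this map is $S(e)$. So $S(e)\to BG$ factors through
$X$, and Lemma 5 applies. \epf

\noindent{\it Proof of Theorem 3(b).} Choose $t\ge D$ such that $G$ embeds in
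$C=(\R/\Z)^{2^t}$, and let $G$ act by translations. Take $e$ from Lemma 5. Then
$P_e/G$ is a torus, and $S(e)=B(L\rtimes_\rho V)$, where
$$
L\supset L_0=\Z[V_e]^{2^t},\qquad L/L_0=G,\qquad ML\subset L_0 .
$$
The group $V$ acts trivially on $L/L_0$, and the map to $BG$ is induced by
$\psi(a,v)=a\bmod L_0$. As a $V$-module we identify
$$
L_0=\Z[X_1,\dots,X_t]/(X_1^{2e}-1,\dots,X_t^{2e}-1),
$$
with the $i$-th generator of $V$ acting by $X_i^2$.

We now approximate $\rho$ by units of a totally real field. Put $n=(2e)^t$, choose a
prime $\ell>2n+1$, and put $N=\ell M^{t+3}$. Consider the polynomials
$$
f_w(X)=X(X-w)(X-2w)\cdots(X-(2e-1)w)-1,\qquad w\in N\Z,
$$
of the kind used in \cite{ABC}. We have $f_w\equiv X^{2e}-1\bmod N$ and $f_w(0)=-1$.
For large $w$ all the roots are real. As a polynomial in $X$ and $w$, $f_w$ is
absolutely irreducible, since it defines a smooth projective plane curve. By
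Hilbert's irreducibility theorem \cite[Chapter 9]{La}, over any given number field
$f_w(X)$ is irreducible for infinitely many positive $w\in N\Z$.

We can therefore choose successively totally real units
$\epsilon_1,\dots,\epsilon_t$, each a root of some $f_w$, such that
$F=\Q(\epsilon_1,\dots,\epsilon_t)$ has degree $n$. They are multiplicatively
independent. Indeed, a relation would make a non-zero power of some $\epsilon_i$
rational, by linear disjointness, and this would force $\epsilon_i=\pm1$.

The monomials in the $\epsilon_i$ with exponents less than $2e$ form a basis of the
order $R=\Z[\epsilon_1,\dots,\epsilon_t]$. Use this basis to identify $R$ with $L_0$.
Let $\rho'$ be the action of $V$ by the squares $\epsilon_i^2$. On $L_0$ we have
$\rho'\equiv\rho\bmod N$. Since $ML\subset L_0$, each difference $\rho'(v)-\rho(v)$
maps $L$ into $M^{t+2}L_0$. So $\rho'$ preserves $L$, acts trivially on $L/L_0$, and
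agrees with $\rho$ on $L/M^{t+2}L$. The map $\psi$ factors through $(L/ML)\rtimes V$.
By Lemmas 4(a) and 5,
\begin{equation}\label{inj}
H^j(G;\Z/M)\longrightarrow H^j(L\rtimes_{\rho'}V;\Z/M)
\quad\hbox{is injective for }j\le D .
\end{equation}

The map $(a,v)\mapsto[Ma,\prod\epsilon_i^{v_i}]$ identifies $L\rtimes_{\rho'}V$ with
a subgroup $\pi\subset SL(2,\cO)$. Put $\fn=\ell M[\cO:R]\,\cO$, so that
$\fn\subset MR$. If the image of $(a,v)$ lies in $\Gamma(\fn)$, then $a\in L_0$. By
(\ref{ext}), $\psi$ extends to $\Gamma=\pi\Gamma(\fn)$. Then (\ref{inj}) gives the
required injectivity for $\Gamma$.

It remains to see that $\Gamma$ is torsion-free. Since $f_w(1)\equiv0\bmod\ell$, there
is a homomorphism $R\to\Z/\ell$ sending every $\epsilon_i$ to $1$. Let $\lambda$ be a
prime of $\cO$ above its kernel. Every element of $\Gamma$ is unipotent modulo
$\lambda$. Hence an eigenvalue $\zeta$ of an element of finite order has order a
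power of $\ell$. But $[\Q(\zeta):\Q]\le2n<\ell-1$, so $\zeta=1$ and the element is
trivial. \epf

\head{Corollary.} {\it For every prime $p$ there are a Hilbert modular variety and a
compact quotient of a polydisc, each with the following properties.
\begin{itemize}
\item The differential $d_{2p-1}$ of untwisted K-theory is non-zero.
\item If $p$ is odd, some integral homology class of degree $2p+1$ is not
represented by any closed oriented smooth manifold.
\item If $p=2$, there is an integral homology class of degree $5$ such that every
closed oriented smooth manifold representing it has $W_3\ne0$.
\end{itemize}}

\pf Apply Theorem 3 with $G=(\Z/p)^2$ and $D=2p+2$, and call the resulting space $Y$.
The computation in $G$ is the classical one \cite{Th,AH}. Let $x_1,x_2$ be a basis of
$H^1(G;\Z/p)$, with mod $p$ Bocksteins $y_1,y_2$. Put $y=\beta(x_1x_2)\in H^3(G;\Z)$,
and write $P^1=Sq^2$ if $p=2$. Then
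$$
\beta P^1y\equiv y_1^py_2-y_1y_2^p\not\equiv0\pmod p .
$$
So $\beta P^1y$ is non-zero in $H^{2p+2}(Y;\Z)$. After localization at $p$, the first
possible differential is $d_{2p-1}$, and it is a unit multiple of $\beta P^1$
\cite{AH}. This proves the first assertion.

The class $P^1y$ is not the reduction of an integral class on $Y$. By the universal
coefficient theorem, it pairs non-trivially with some $z\in H_{2p+1}(Y;\Z)$. Suppose
that $z=f_*[Q]$ for a closed oriented smooth manifold $Q$. Then
$$
0\ne\langle P^1y,z\rangle=\langle\,{\rm v}\cup f^*y,[Q]\,\rangle ,
$$
where ${\rm v}$ is the Wu class of $P^1$. The class ${\rm v}$ cannot have an integral
lift: the product of that lift with the torsion class $f^*y$ would vanish in
$H^{2p+1}(Q;\Z)$, which is torsion-free.

For odd $p$, the class ${\rm v}$ is a polynomial in the Pontryagin classes and always
has an integral lift. So no such $Q$ exists. For $p=2$ we have ${\rm v}=w_2(Q)$, and
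hence $W_3(Q)\ne0$. \epf

The dimensions obtained in Theorem 3 are far larger than those of critical string
backgrounds, and we have not tried to minimize them. Our method does not give
Theorem 3 for irreducible cocompact lattices.

\end{document}
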